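\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fun}{\mathrm{fun}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Tight Bounds on Functionality and Symmetric Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Functionality} ($\fun$) measures how many other vertices are needed to determine the neighborhood of a vertex. Dvořák et al.\ placed the maximum functionality of an $n$-vertex graph between $\Omega(\sqrt n)$ and $O(\sqrt{n\ln n})$. We prove that it is $\Theta(\sqrt n)$. In fact, the average functionality of a vertex is $O(\sqrt n)$ in every graph. With the help of this bound we find the leading constant of $\fun(G(n,p))$ whenever $\sqrt{\ln n/n}\ll p\le\frac12$. Previously only the order of magnitude was known.

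We also answer the other two questions of Dvořák et al. Circular arc graphs have bounded functionality, and the maximum \emph{symmetric difference} of an $n$-vertex interval graph is $\Theta(\sqrt[3]{n})$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph. A vertex $v$ is a \emph{function} of a set $F\subseteq V\setminus\{v\}$ if any two vertices outside $F\cup\{v\}$ with the same neighbors in $F$ are both adjacent or both non-adjacent to $v$. The smallest size of such a set is denoted by $\fun_G(v)$. For distinct vertices $u,v$, let $\sd_G(u,v)$ count the other vertices that have exactly one neighbor in $\{u,v\}$. The \emph{functionality} and the \emph{symmetric difference} of $G$ are
\[
\fun(G)=\max_H\min_{v\in V(H)}\fun_H(v),\qquad
\sd(G)=\max_H\min_{u\ne v\in V(H)}\sd_H(u,v),
\]
where $H$ ranges over the induced subgraphs of $G$. Both parameters come from the work of Atminas et al.~\cite{ACLZ} and Alecu et al.~\cite{AAL} on graph classes of factorial growth.

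Dvořák, Folwarczný, Opler, Pudlák, Šámal and Vu~\cite{DFOPSV} studied how large these parameters can be. They showed that every $n$-vertex graph has functionality $O(\sqrt{n\ln n})$, and that the incidence graph of a projective plane of order $k$ has functionality $k+1$. They determined $\fun(G(n,p))$ up to a constant factor for $n^{-1/2+\eps}\le p\le\frac12$, and up to logarithmic factors for smaller $p$. Sylvester, Zamaraev and Zhukovskii~\cite{SZZ} then found the order of magnitude for every $p$. With $w=np^2/\ln n$ and $p\le\frac12$, it is $\Theta(\ln(ew)/p)$ if $w\ge1$, and $\Theta(np\ln(e/w)/\ln n)$ if $w\le1$ and $p=\Omega(1/n)$. Thus random graphs reach only $\Theta(\sqrt{n/\ln n})$, and the gap for general graphs remained open.

For interval graphs, Dallard et al.~\cite{DLMSZ} proved that functionality is at most $8$ while symmetric difference is unbounded. The maximum of the latter on $n$ vertices was known to be $\Omega(\sqrt[4]{n})$ and $O(\sqrt[3]{n})$~\cite{DLMSZ,DFOPSV}. The paper~\cite{DFOPSV} ends with three questions: to close the gap for general graphs, to close the gap for interval graphs, and to decide whether circular arc graphs have bounded functionality.

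\subsection{Our Results}
We answer all three questions, the first two up to a constant factor, and we sharpen the bounds for random graphs.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & Previous bounds & This paper\\ \hline
max.\ $\fun$, all graphs & $\Omega(\sqrt n)$, $O(\sqrt{n\ln n})$ & $\Theta(\sqrt n)$\\ \hline
$\fun(G(n,p))$, $w\to\infty$ & $\Theta(\ln w/p)$ & leading constant\\ \hline
$\fun$, circular arc graphs & boundedness open & $O(1)$\\ \hline
max.\ $\sd$, interval graphs & $\Omega(\sqrt[4]{n})$, $O(\sqrt[3]{n})$ & $\Theta(\sqrt[3]{n})$
\end{tabular}
\end{center}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every graph $G$ on $n$ vertices satisfies $\sum_{v}\fun_G(v)=O(n^{3/2})$. Consequently, $\fun(G)=O(\sqrt n)$.
\end{theorem}

Projective planes of prime order, padded with isolated vertices, show that this is tight for every $n$. For random graphs we prove the next theorem. Complementation preserves functionality, so it also covers the symmetric range $p\ge\frac12$.

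\begin{theorem}\label{thm:random}
Let $p=p(n)\le\frac12$ satisfy $w=np^2/\ln n\to\infty$. Then, with probability $1-o(1)$,
\[
\fun\bigl(G(n,p)\bigr)=(1+o(1))\,\frac{2\ln w}{-\ln\bigl(p^2+(1-p)^2\bigr)}.
\]
\end{theorem}

For example, the value is asymptotic to $2\log_2n$ for $p=\frac12$, and to $(1-2\alpha)n^\alpha\ln n$ for $p=n^{-\alpha}$ with fixed $0<\alpha<\frac12$. We do not obtain the leading constant when $w$ is bounded.

\begin{theorem}\label{thm:arcs}
Every circular arc graph has functionality at most $800$.
\end{theorem}

\begin{theorem}\label{thm:interval}
For every $d\ge2$ there is an interval graph $G$ with fewer than $2d^3+2d^2$ vertices and $\sd(G)\ge d-3$.
\end{theorem}

Together with the $O(\sqrt[3]{n})$ upper bound of~\cite{DFOPSV}, the last theorem gives the last row of the table.

\paragraph*{Technique for the General Graphs}
A set of rows of the adjacency matrix partitions the columns into cells on which these rows are constant. If we greedily pick rows that reduce the entropy of this partition, we recover the bound $O(\sqrt{n\log n})$. The logarithm appears because the cell sizes range over $\log n$ scales.

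We instead start with a random set of rows, and track the entropy only on the $O(\log\log n)$ scales just below the size of each initial cell. This remaining factor can be saved, because a balanced split of a cell is cheap to describe by other rows, and an unbalanced split releases a lot of entropy.

Cells that fall below the tracked scales are handled by a second sample. It is chosen separately for each row $v$ and favors rows that overlap with $v$. Suppose it fails at a column $x$ for many rows $v$. By the Cauchy--Schwarz inequality, these rows overlap little with one another. But then the initial sample most likely contained two of them, so the cell of $x$ was small from the start and cannot have shrunk that much.

\section{Functionality}
\subsection{Upper Bound for General Graphs}
Let $A$ be an $n\times n$ matrix with entries $0$ and $1$, and let $X$ be its set of columns. We assume that $n$ is large. We write $\log$ for the binary logarithm and put
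\[
\ell=\log n,\qquad s=\lceil\sqrt n\rceil,\qquad D=4\ell\sqrt n,\qquad K=36\ell^5.
\]

A row $v$ \emph{separates} columns $x,y$ if $A[v,x]\ne A[v,y]$. In that case $\{x,y\}$ is a \emph{conflict} of $v$. The conflict is \emph{resolved} by any row $u\ne v$ that separates $x$ and $y$, and also by each of the columns $x,y$. For $C\subseteq X$, let $c_v(C)$ be the minimum number of rows and columns that together resolve all conflicts of $v$ inside $C$.

If $A$ is the adjacency matrix of $G$, then $\fun_G(v)\le c_v(X)$: take the vertices other than $v$ that index the chosen rows and columns. So it suffices to prove that every $A$ satisfies
\begin{equation}\label{eq:goal}
\sum_v c_v(X)=O(n^{3/2}).
\end{equation}

For a set $S$ of rows, the \emph{$S$-cells} are the maximal sets of columns that no row of $S$ separates. Let $m_v(C)$ be the smaller of the number of zeros and the number of ones of $v$ in $C$. Clearly $c_v(C)\le m_v(C)$.

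We start with two standard tools. The first is an entropy form of the halving argument from learning theory (cf.~\cite{Lit}).

\begin{lemma}\label{lem:entropy}
Let $C$ be a set of $M\ge2$ columns and let $r>0$. There is a set $S$ of at most $r$ rows such that every row $v$ satisfies $\sum_{C'}m_v(C')\le M\log M/r$, where $C'$ ranges over the $S$-cells within $C$. In particular, all but at most $\sqrt{M\log M}$ rows satisfy $c_v(C)\le2\sqrt{M\log M}$.
\end{lemma}
\begin{proof}
The quantity $\sum_{C'}|C'|\log|C'|$ lies in $[0,M\log M]$. Adding $v$ to $S$ lowers it by at least $\sum_{C'}m_v(C')$, since the smaller part of each split cell has at most half of its size. Start with $S=\emptyset$ and add a violating row as long as one exists. This takes at most $r$ steps.

For the last statement, take $r=\sqrt{M\log M}$. The conflicts of $v\notin S$ are resolved by $S$ together with the minority columns of $v$ in each cell.
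\end{proof}

\begin{lemma}\label{lem:hit}
Fix a probability distribution on the rows, and at most $n^2$ sets of rows, each of probability at least $2\ell/\sqrt n$. Then some set of at most $s$ rows from the support of the distribution meets all of them.
\end{lemma}
\begin{proof}
A sample of $s$ independent rows misses a given set with probability at most $e^{-2\ell}<n^{-2}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
It suffices to prove~\eqref{eq:goal} for matrices with at most $D$ ones in every row and in every column.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hit}, some $s$ rows separate every pair of columns at Hamming distance at least $2\ell\sqrt n$. Let $S_1$ consist of these rows and of the rows given by Lemma~\ref{lem:entropy} for $C=X$ and $r=\sqrt n$. Define $A'[v,x]=1$ if $A[v,x]$ differs from the majority value of $v$ on the $S_1$-cell of $x$, and $A'[v,x]=0$ otherwise. Ties are broken arbitrarily.

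Refining a partition does not increase $\sum_{C'}m_v(C')$, so every row of $A'$ has at most $\ell\sqrt n$ ones. If $A'[v,x]=1$, then $v$ separates $x$ from at least half of its cell. Each column of that cell is within distance $2\ell\sqrt n$ of $x$, so column $x$ of $A'$ has at most $D$ ones.

Inside an $S_1$-cell, a row separates the same pairs in $A$ as in $A'$. Hence for $v\notin S_1$, the value $c_v(X)$ in $A$ exceeds its value in $A'$ by at most $|S_1|\le2s$. The rows of $S_1$ contribute at most $2sn$ to~\eqref{eq:goal}.
\end{proof}

From now on, $A$ is as in Lemma~\ref{lem:sparse}. Let $X_v$ be the set of columns where row $v$ has a one, and let $N_x$ be the set of rows where column $x$ has a one. For a set $W$ of rows, put $f_W=\sum_{v\in W}\mathbf 1_{X_v}\in\mathbb R^X$. If $W\ne\emptyset$, its \emph{average overlap} is
\[
\gamma(W)=\frac1{|W|^2}\sum_{u,v\in W}|X_u\cap X_v|=\frac{\|f_W\|_2^2}{|W|^2}.
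\]

We now choose a set $T_v$ of at most $s$ rows for each row $v$. Give every row $u\ne v$ the weight $|X_u\cap X_v|$. The total weight is at most $D^2=16\ell^2n$. By Lemma~\ref{lem:hit}, we can choose $T_v\not\ni v$ that meets every set $N_x\setminus N_y$ of weight at least $32\ell^3\sqrt n$. (If all weights vanish, take $T_v=\emptyset$.) Allowing for the term $u=v$, which is at most $D$, we get
\begin{equation}\label{eq:T}
T_v\cap(N_x\setminus N_y)=\emptyset\quad\Longrightarrow\quad
\sum_{u\in N_x\setminus N_y}|X_u\cap X_v|\le36\ell^3\sqrt n.
\end{equation}
For a column $x$ and $C\subseteq X$, let $U(x,C)\subseteq N_x$ be the set of rows $v$ such that, for some $y\in C$, the set $N_x\setminus N_y$ contains $v$ and is disjoint from $T_v$.

\begin{lemma}\label{lem:CS}
If $W\subseteq U(x,C)$ and $|W|\ge\sqrt n$, then $\gamma(W)\le36\ell^3|C|$.
\end{lemma}
\begin{proof}
Partition $W$ into sets $W_y$, $y\in C$, according to a witness $y$ of each row. Since $W_y\subseteq N_x\setminus N_y$, summing~\eqref{eq:T} over $v\in W_y$ gives $\|f_{W_y}\|_2^2\le36\ell^3\sqrt n\,|W_y|$. By the Cauchy--Schwarz inequality,
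\[
\|f_W\|_2^2\le|C|\sum_{y\in C}\|f_{W_y}\|_2^2\le36\ell^3\sqrt n\,|C|\,|W|.\qedhere
\]
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:core}
There are a set $S_2$ of at most $2s$ rows and integers $k(x)\ge0$ with $\sum_{x}k(x)\le12n$ that have the following property. If $P(x)$ is the $S_2$-cell of $x$, then every set $C$ of fewer than $|P(x)|/K$ columns satisfies $|U(x,C)|<(k(x)+1)s$.
\end{lemma}
\begin{proof}
For every column $x$ and every integer $k\ge1$ with $ks\le|N_x|$, fix a set $W_{x,k}\subseteq N_x$ of size $ks$ with the smallest average overlap. Note that $k\le4\ell$. Let $S_2$ be the union of two independent samples, each consisting of $s$ independent uniform rows.

Each sample misses $W_{x,k}$ with probability at most $(1-ks/n)^s\le e^{-k}$. Conditioned on both samples meeting $W_{x,k}$, their first elements $u,v$ in $W_{x,k}$ are independent and uniform. Moreover, $P(x)\subseteq X_u\cap X_v$. So by Markov's inequality, the event
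\begin{equation}\label{eq:bad}
|P(x)|>\ell^2\,\gamma(W_{x,k})
\end{equation}
has probability at most $2e^{-k}+\ell^{-2}$. Let $k(x)$ be the largest $k$ for which~\eqref{eq:bad} holds, or $0$ if there is none. Then
\[
\E[k(x)]\le\sum_{1\le k\le4\ell}k\,(2e^{-k}+\ell^{-2})\le12,
\]
and we fix an outcome with $\sum_xk(x)\le12n$.

Suppose that $K|C|<|P(x)|$ and $|U(x,C)|\ge ks$ for $k=k(x)+1$. Then $W_{x,k}$ is defined. By its minimality and Lemma~\ref{lem:CS}, we have $\ell^2\gamma(W_{x,k})\le K|C|<|P(x)|$. This contradicts the maximality of $k(x)$.
\end{proof}

It remains to deal with the cells that Lemma~\ref{lem:core} does not cover. Put $g_v(C)=0$ if $m_v(C)=0$, and otherwise
\[
g_v(C)=1+m_v(C)\cdot\min\Bigl\{1,\ \frac{\log(|C|/m_v(C))}{\log K}\Bigr\}.
\]

\begin{lemma}\label{lem:cell}
Every $C\subseteq X$ satisfies $\sum_vc_v(C)\le O\bigl(\sum_vg_v(C)\bigr)+|C|\,n^{1/3}$.
\end{lemma}
\begin{proof}
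Let $M=|C|$. Rows with $m_v(C)=0$ contribute nothing, and we leave them out of the sums.

First, let $M\le\ell/4$. A row that coincides on $C$ with some other row has $c_v(C)\le1\le g_v(C)$. There are at most $2^M\le n^{1/4}$ remaining rows, and each of them has $c_v(C)\le M$.

Now let $M>\ell/4$, so that $\log M=\Omega(\log K)$. Each of the at most $\sqrt{M\ell}$ exceptional rows of Lemma~\ref{lem:entropy} has $c_v(C)\le\min\{M,D\}\le\sqrt{MD}$. Together they contribute at most $M\sqrt{D\ell}\le Mn^{1/3}$. Consider any other row $v$, and let $m=m_v(C)$. If $m\le M^{2/3}$, then $g_v(C)=\Omega(m)$ and $c_v(C)\le m$. If $m>M^{2/3}$, then
\[
c_v(C)\le2\sqrt{M\log M}=O(m/\log M)=O(m/\log K).
\]
This is $O(g_v(C))$, because $\log(M/m)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $S\supseteq S_2$, every $S$-cell $C$ lies in an $S_2$-cell $P$. Call $C$ \emph{large} if $|C|\ge|P|/K$, and \emph{small} otherwise. Define
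\[
\phi(C)=\max\Bigl\{0,\ 2-\frac{\log(|P|/|C|)}{\log K}\Bigr\},\qquad
\Phi(S)=\sum_{S\text{-cells }C}\bigl(|C|\phi(C)-1\bigr).
\]
Then $-n\le\Phi(S)\le2n$, and splitting a cell never increases $\Phi$. Suppose that a row $v$ splits a large cell $C$, and let $C'$ be the smaller part. As $\phi(C)\ge1$, we have
\[
\phi(C)-\phi(C')\ge\min\{1,\ \log(|C|/|C'|)/\log K\}.
\]
The number of cells also grows by one, so this split lowers $\Phi$ by at least $g_v(C)$.

Start with $S=S_2$, and keep adding rows that lower $\Phi$ by more than $\sqrt n$. We end with a set $S$ of at most $5s$ rows such that every row $v$ satisfies
\begin{equation}\label{eq:stop}
\sum_{\text{large }S\text{-cells }C}g_v(C)\le\sqrt n.
\end{equation}

For a row $v\notin S$, we take
\begin{enumerate}
\item the rows of $S\cup T_v$;
\item for each large cell $C$, an optimal resolving set, of size $c_v(C)$;
\item for each small cell $C$, all columns $x\in C$ with $v\in U(x,C)$.
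\end{enumerate}
Let $\{x,y\}$ be a conflict of $v$, say with $v\in N_x\setminus N_y$. If $x$ and $y$ lie in different cells or in one large cell, the conflict is resolved by the first two items. If they lie in one small cell $C$, then either a row of $T_v$ separates them, or $v\in U(x,C)$ and we took $x$.

We sum the sizes over $v$. The first item contributes at most $6sn$. The second contributes $O(n^{3/2})+n^{4/3}$ by Lemma~\ref{lem:cell} and~\eqref{eq:stop}. The third contributes at most $\sum_x(k(x)+1)s\le13sn$ by Lemma~\ref{lem:core}. Finally, the rows $v\in S$ have $c_v(X)\le n$ and contribute at most $5sn$. This proves~\eqref{eq:goal}. Applying it to every induced subgraph gives $\fun(G)=O(\sqrt n)$.
\end{proof}

\subsection{Random Graphs}
We turn to Theorem~\ref{thm:random}. Let $G=G(n,p)$, $q=1-p$ and $\theta=-\ln(1-2pq)$. By passing to subsequences, it is enough to treat two regimes.
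\begin{itemize}
\item In the \emph{dense} regime, $p$ is bounded away from $0$, and we put $\kappa=2\ln n/\theta$.
\item In the \emph{sparse} regime, $p\to0$, and we put $\kappa=\ln w/p$.
\end{itemize}
In both regimes, $\kappa$ is asymptotic to the value in the theorem. We fix $0<\eps<1/20$ and show that $(1-O(\eps))\kappa\le\fun(G)\le(1+O(\eps))\kappa$ with probability $1-o(1)$ (w.h.p.).

We use Hoeffding's inequality and the following Chernoff bounds (see~\cite{JLR}). A sum $\xi$ of independent indicators with mean $\mu$ satisfies $\Pr[\xi\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ for $0<\delta<1$, and $\Pr[\xi\le t]\le e^{-\mu}(e\mu/t)^t$ for $0<t\le\mu$.

\subsubsection{Lower Bound}
A function of a set is also a function of its supersets. So it suffices to show, for a fixed vertex $v$ and a fixed set $S\not\ni v$ of size $k$, that $v$ is a function of $S$ with probability $o(n^{-k-1})$.

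In the sparse regime we follow the argument of~\cite{DFOPSV,SZZ}. Let $k=\lfloor(1-\eps)\kappa\rfloor$, so that $q^k\ge w^{-1+\eps/2}$. If $v$ is a function of $S$, then the vertices outside $S\cup\{v\}$ with no neighbor in $S$ are all adjacent or all non-adjacent to $v$. This has probability at most
\[
2(1-pq^k)^{n-k-1}\le2\exp\Bigl(-\frac{w^{\eps/2}\ln n}{2p}\Bigr)=o(n^{-k-1}).
\]

In the dense regime, let $k=\lfloor(1-2\eps)\kappa\rfloor$. Two given vertices outside $S$ have the same neighbors in $S$ with probability $\pi=(1-2pq)^k\ge n^{-2+4\eps}$. For three vertices, the probability is $(p^3+q^3)^k\le\pi^{3/2}$. Choose $\lfloor n^\eps/2\rfloor$ disjoint groups of $m=\lceil n^{1-\eps}\rceil$ vertices outside $S\cup\{v\}$.

In one group, the number $\xi$ of pairs with the same neighbors in $S$ has mean $\binom m2\pi\to\infty$. Its variance is at most $\E[\xi]+m^3\pi^{3/2}=o(\E[\xi]^2)$, so such a pair exists w.h.p. The vertex $v$ separates it with probability $2pq\ge p$. The groups are independent, so $v$ is a function of $S$ with probability at most $(1-p/2)^{\lfloor n^\eps/2\rfloor}=o(n^{-k-1})$.

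\subsubsection{Upper Bound}
Small induced subgraphs will be handled by Theorem~\ref{thm:main}. For the others we use the following observation to obtain independent events.

\begin{observation}\label{obs:partner}
If every element of a set $Z$ has a partner different from itself, then some subset of $Z$ of size at least $|Z|/3$ contains no partner of its own elements. Indeed, the graph joining elements to their partners is $2$-degenerate, and hence $3$-colorable.
\end{observation}

\paragraph*{The dense regime}
The constant here is the threshold for identifying codes in random graphs~\cite{FMMRS}, but we must attain it in every induced subgraph. Fix a constant $\delta>0$ that is small in terms of $\eps$ and the lower bound on $p$. Let $h=\lceil\ln^{3/2}n\rceil$ and $t=\lceil\delta^{-2}\ln n\rceil$.

For a set $Y$ of $h$ vertices, let $\beta(x)$ be the fraction of $Y$ adjacent to $x$, and let $d(x,z)$ be the fraction of $Y$ that separates $x$ and $z$. We also allow $x$ to be an auxiliary isolated vertex $o$. Call a vertex $z\notin Y$ \emph{irregular} if, for some partner $x\ne z$,
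\[
d(x,z)<p+(q-p)\beta(x)-\delta .
\]
Given the neighbors of a fixed $x$ in $Y$, this has probability at most $e^{-2\delta^2h}$ by Hoeffding's inequality. By Observation~\ref{obs:partner}, the probability that some $Y$ has $3t$ irregular vertices is at most $n^h\bigl((n+1)^2e^{-2\delta^2h}\bigr)^t=o(1)$. Assume that this does not happen.

Let $H$ be an induced subgraph. If it has fewer than $h$ vertices, Theorem~\ref{thm:main} gives $\fun(H)=o(\kappa)$. Otherwise, choose $Y\subseteq V(H)$. Let $Z$ consist of $Y$ and the irregular vertices of $H$, so that $|Z|\le2h$. Every $z\in V(H)\setminus Z$ has $\beta(z)=d(o,z)\ge p-\delta$. Therefore two vertices of $H$ have $d(x,z)\ge2pq-2\delta$ if both lie outside $Z$, and $d(x,z)\ge p-\delta$ if exactly one does.

Let $S$ consist of $k=\lceil(1+\eps)\kappa\rceil$ independent uniform samples from $Y$. The expected number of pairs of vertices of $H$ that are not contained in $Z$ and not separated by $S$ is at most
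\[
n^2(1-2pq+2\delta)^k+2hn\,(q+\delta)^k .
\]
This is $o(1)$, since $q^{2k}\le(1-2pq)^k\le n^{-2-2\eps}$ and $\delta$ is small. Fix $S$ with no such pair. Lemma~\ref{lem:entropy}, applied to the adjacency matrix of $H$, gives a vertex $v\in V(H)\setminus S$ with $c_v(Z)=O(\sqrt{h\log h})=o(\kappa)$. Hence $\fun_H(v)\le k+o(\kappa)$.

\paragraph*{The sparse regime}
As in~\cite{SZZ}, we dominate a neighborhood several times and bound the number of repeated neighborhoods. Considering $p\ge n^{-1/4}$ and $p<n^{-1/4}$ separately, we see that $\ln n=o(\kappa)$ and $\ln n=o(\ln w\cdot\ln(1/p))$. So we can choose a positive integer $t=o(\ln w)$ with $p^t=n^{-\omega(1)}$. Put $b=\lceil12\eps^{-2}\ln n/p\rceil$, and note that $b=o(\kappa^2)$.

We call $p$ \emph{near-critical} if $w^\eps<\ln n$. In that case $p=n^{-1/2+o(1)}$ and $\kappa=n^{1/2+o(1)}$. For a vertex set $B$ with $1\le p|B|\le\frac1{100}\ln n$, define
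\[
\lambda(B)=\ln\frac{\ln n}{p|B|},\qquad j(B)=\Bigl\lceil\frac{\ln n}{50\lambda(B)}\Bigr\rceil.
\]
Such a set $B\subseteq V(H)$ is \emph{poor} in $H$ if fewer than $n^{0.6}$ vertices of $H$ have at least $j(B)$ neighbors in $B$.

\begin{lemma}\label{lem:props}
W.h.p., $G$ has maximum degree at most $2np$ and the following hold.
\begin{enumerate}
\item[(a)] For every set $S$ with $|S|\le2\kappa$, at most $\eps\kappa$ vertices outside $S$ have at least $t$ neighbors in $S$ and also share their neighborhood in $S$ with another vertex outside $S$.
\item[(b)] Every induced subgraph on $h\ge b/\eps$ vertices has fewer than $b$ vertices of degree below $(1-2\eps)ph$.
\item[(c)] If $p$ is near-critical, then no induced subgraph on $h\ge n^{0.9}$ vertices contains $m=\lceil n^{0.1}\rceil$ disjoint poor sets.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree bound is standard, as $np\ge\sqrt n$.

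(a) A vertex matches a given neighborhood of size at least $t$ with probability at most $p^t$. By Observation~\ref{obs:partner}, the failure probability is at most $(n+1)^{2\kappa}(n^2p^t)^{\eps\kappa/3}=o(1)$.

(b) Fix a set of $h$ vertices and a subset of size $b$. The number of edges between the subset and the other $h-b$ vertices has mean at least $(1-\eps)pbh$. It is below $(1-2\eps)pbh$ with probability at most $e^{-\eps^2pbh/4}\le n^{-3h}$. For each $h$ there are at most $(2n)^h$ choices of the two sets.

(c) Write $j=j(B)$ and $\lambda=\lambda(B)$, so that $j\le\ln n$ and $\lambda\le\ln\ln n$. A vertex outside $B$ has at least $j$ neighbors in $B$ with probability at least
\[
(p|B|/j)^j\,q^{|B|}\ge e^{-\lambda j}\,n^{-1/50}\ge n^{-1/20}.
\]
Fix $V(H)$ and disjoint subsets $B_1,\dots,B_m$ of admissible sizes. Their union has at most $n^{0.61}$ vertices. Count the pairs $(u,i)$ such that $u\in V(H)$ lies outside this union and has at least $j(B_i)$ neighbors in $B_i$. This count is a sum of independent indicators with mean at least $\frac12hmn^{-1/20}$. If all the $B_i$ are poor, it is below $mn^{0.6}$, which is less than half of the mean. This has probability at most $\exp(-hn^{0.05}/16)$. For each $h$ there are at most $n^{2h}$ choices of the sets.
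\end{proof}

Assume these properties, and let $H$ be an induced subgraph on $h$ vertices. By Theorem~\ref{thm:main} we may assume that $h\ge b/\eps+2\kappa$, and that $h\ge n^{0.9}$ if $p$ is near-critical. Otherwise $\fun(H)=o(\kappa)$.

Let $Z$ be the set of vertices of degree below $(1-2\eps)ph$ in $H$. By (b), a vertex of $H$ has on average at most $pb=o(\kappa)$ neighbors in $Z$. If $p$ is near-critical, we add to $Z$ the union of a maximal family of disjoint poor sets, so that every poor set meets $Z$. By (c), this raises the average by at most $n^{0.61}\cdot2np/h=o(\kappa)$. Fix a vertex $v$ of $H$ with $o(\kappa)$ neighbors in $Z$.

Put each vertex of $V(H)\setminus\{v\}$ into a set $S$ independently with probability $(1+5\eps)\kappa/h$. A vertex of $N_H(v)\setminus Z$ has at least $(1+2\eps)\ln w$ neighbors in $S$ in expectation. As $t=o(\ln w)$, it has fewer than $t$ of them with probability at most $w^{-1-\eps}$. Let $B$ be the set of vertices of $N_H(v)\setminus Z$ for which this happens. We can fix an outcome with
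\[
|S|\le(1+6\eps)\kappa\qquad\text{and}\qquad|B|\le4np\,w^{-1-\eps}=\frac{4\ln n}{p\,w^\eps}.
\]
If $p$ is not near-critical, then $|B|\le4/p=o(\kappa)$.

If $p$ is near-critical, then $p|B|\le\frac1{100}\ln n$ and $B$ has no poor subset. We enlarge $S$ in $t$ rounds, each starting with $B'=B$. While $|B'|\ge1/p$, we pick a vertex of $H$ outside $S\cup\{v\}$ with at least $j(B')$ neighbors in $B'$, add it to $S$, and delete its neighbors from $B'$. Such a vertex exists as long as $|S|\le2\kappa$, because $B'$ is not poor.

When $i\le\lambda(B')<i+1$, the set $B'$ has at most $e^{-i}\ln n/p$ elements, and a step deletes at least $\ln n/(50(i+1))$ of them. So a round takes at most $\sum_{i\ge0}50(i+1)e^{-i}/p=O(1/p)$ steps. In total, $S$ grows by $O(t/p)=o(\kappa)$, and all but $t/p=o(\kappa)$ vertices of $B$ gain at least $t$ neighbors in $S$.

In both cases, $|S|\le(1+6\eps+o(1))\kappa$, and only $o(\kappa)$ vertices of $N_H(v)$ have fewer than $t$ neighbors in $S$. Let $F$ consist of $S$, these $o(\kappa)$ vertices, and the exceptional vertices from (a) that lie in $N_H(v)$. Every vertex of $N_H(v)\setminus F$ has a unique neighborhood in $S$ among the vertices outside $S$. Thus $v$ is a function of $F$ in $H$, and $|F|\le(1+7\eps+o(1))\kappa$. This completes the proof of Theorem~\ref{thm:random}.\qed

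\subsection{Circular Arc Graphs}
We adapt the argument of Dallard et al.~\cite{DLMSZ} for interval graphs, which discards the extreme intervals among those with nearby endpoints. On a circle, an arc can join two arcs by going around the other side. We deal with this by grouping the arcs by length and using one extra arc as a test.

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
The class is hereditary, so it suffices to find one vertex of functionality at most $800$ in a graph given by $n>800$ arcs. We may assume that all endpoints are distinct. Cut the circle into $m=\lceil n/50\rceil$ \emph{blocks}, each containing at most $100$ endpoints.

For an arc $u$, let $\tilde u$ be the union of the blocks it meets. Let $\|u\|\le m+1$ be the number of blocks it passes through, where a block counts twice if $u$ leaves it and returns to it. If an arc $x$ has no endpoint in the blocks containing the endpoints of $u$, then $x$ meets $u$ if and only if it meets $\tilde u$.

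Divide the arcs into four classes according to whether $\|u\|$ lies in $(0,m/8]$, $(m/8,m/4]$, $(m/4,m/2]$ or $(m/2,m+1]$. Arcs of the first class are \emph{short}. For each block and class, consider the arcs of the class that start in the block, and mark one with the smallest and one with the largest value of $\|\cdot\|$. Do the same for the arcs that end in the block. At most $16m$ arcs are marked. For an unmarked arc $v$, its class contains arcs $u_0,u_1\ne v$ with the same starting block as $v$, and arcs $u_0',u_1'\ne v$ with the same ending block, such that
\[
\|u_0\|\le\|v\|\le\|u_1\|\qquad\text{and}\qquad\|u_0'\|\le\|v\|\le\|u_1'\|.
\]

Suppose that some unmarked arc $v$ is not short. Then $\|u_0\|+\|u_0'\|\ge\|v\|$, so $\tilde v=\tilde u_0\cup\tilde u_0'$. Thus an arc meets $\tilde v$ if and only if it meets $\tilde u_0$ or $\tilde u_0'$.

Otherwise, at least $n-16m>25m$ arcs are short and unmarked. Let $v$ be one of them. The arc $I=\tilde u_1\cup\tilde u_1'$ consists of fewer than $m/4$ blocks. The short arcs meeting $I$ lie within $m/2$ blocks, so there are at most $25m$ of them. Hence some arc $z$ has $\tilde z\cap I=\emptyset$. We claim that an arc $x$ meets $\tilde v$ if and only if
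\begin{center}
$x$ meets $\tilde u_0$ or $\tilde u_0'$,\quad or\quad $x$ meets both $\tilde u_1$ and $\tilde u_1'$ and misses $\tilde z$.
\end{center}
Indeed, if $x$ meets $\tilde v$ but misses its first and last blocks, then $x\subseteq\tilde v$ and the second alternative holds. Conversely, if $x$ misses $\tilde v$, then it misses $\tilde u_0$ and $\tilde u_0'$. If it also meets both $\tilde u_1$ and $\tilde u_1'$, then it contains the complement of $I$, and so it meets $\tilde z$.

In both cases, the endpoints of $v$ and of the auxiliary arcs lie in at most $8$ blocks. Therefore $v$ is a function of the at most $800$ other arcs that have an endpoint in these blocks.
\end{proof}

\section{Symmetric Difference}
The construction of~\cite{DLMSZ} has one layer of intervals between two outer cliques. We use two layers that share a set of endpoints, so that each layer distinguishes the intervals of the other.

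\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Let $t=d^2$, and let $P_i=\{(i-1)t+1,\dots,it\}$ for $i=1,2,3$. Consider the following families of closed intervals, with congruences taken modulo $d$:
\begin{align*}
\mathcal A&=\{[0,a]: a\in P_1\},&
\mathcal B&=\{[a,b]: a\in P_1,\ b\in P_2,\ a\equiv b\},\\
\mathcal D&=\{[c,3t+1]: c\in P_3\},&
\mathcal C&=\{[b,c]: b\in P_2,\ c\in P_3,\ b\equiv c\}.
\end{align*}
There are $2d^3+2d^2$ intervals. Exactly $d$ of them start at each point of $P_1\cup P_2$, and exactly $d$ end at each point of $P_2\cup P_3$. The reflection $x\mapsto3t+1-x$ exchanges $\mathcal A$ with $\mathcal D$ and $\mathcal B$ with $\mathcal C$.

We show that for every pair of distinct intervals $r,r'$, with a single exception, at least $d$ intervals meet exactly one of $r$ and $r'$. Up to reflection, there are three cases.
\begin{enumerate}
\item $r,r'\in\mathcal A\cup\mathcal B$. If their right endpoints differ, take the $d$ intervals starting at the larger one. Otherwise both lie in $\mathcal B$, and their left endpoints $a<a'$ differ by at least $d$. Take the intervals of $\mathcal A$ ending in $[a,a')$.
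\item $r\in\mathcal A$ and $r'\in\mathcal C\cup\mathcal D$. Take all of $\mathcal A$.
\item $r=[a,b]\in\mathcal B$ and $r'=[b',c]\in\mathcal C$. If $b'>t+1$, take the intervals ending at $t+1$. If $a\le t-d$, take the intervals of $\mathcal A$ ending in $[a,t]$. By reflection, we are also done if $b<2t$ or $c>2t+d$. The congruences leave only the pair $r=[t,2t]$, $r'=[t+1,2t+1]$.
\end{enumerate}
Let $G$ be the intersection graph of all the intervals except $[t,2t]$. Discounting this interval and $r,r'$ themselves, we get $\sd_G(r,r')\ge d-3$ for every pair of vertices.
\end{proof}

\section{Open Questions}
Projective planes give graphs of functionality $(1/\sqrt2-o(1))\sqrt n$, and we made no attempt to optimize the constant in Theorem~\ref{thm:main}.

\begin{question}
Is the maximum functionality of an $n$-vertex graph asymptotic to $c\sqrt n$ for some constant $c$, and if so, what is $c$?
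\end{question}

Theorem~\ref{thm:random} stops just short of the values of $p$ at which the functionality of $G(n,p)$ is largest.

\begin{question}
What is the leading constant of $\fun(G(n,p))$ for $p=O(\sqrt{\ln n/n})$?
\end{question}

\begin{thebibliography}{9}
\bibitem{AAL} B.~Alecu, A.~Atminas, and V.~Lozin. Graph functionality. \emph{J. Combin. Theory Ser. B}, 147:139--158, 2021.
\bibitem{ACLZ} A.~Atminas, A.~Collins, V.~Lozin, and V.~Zamaraev. Implicit representations and factorial properties of graphs. \emph{Discrete Math.}, 338:164--179, 2015.
\bibitem{DLMSZ} C.~Dallard, V.~Lozin, M.~Milanič, K.~Štorgel, and V.~Zamaraev. Functionality of box intersection graphs. \emph{Results Math.}, 2024. arXiv:2301.09493.
\bibitem{DFOPSV} P.~Dvořák, L.~Folwarczný, M.~Opler, P.~Pudlák, R.~Šámal, and T.~A. Vu. Bounds on functionality and symmetric difference -- two intriguing graph parameters. arXiv:2302.11862. Conference version in WG 2023.
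\bibitem{FMMRS} A.~Frieze, R.~Martin, J.~Moncel, M.~Ruszinkó, and C.~Smyth. Codes identifying sets of vertices in random networks. \emph{Discrete Math.}, 307:1094--1107, 2007.
\bibitem{JLR} S.~Janson, T.~Łuczak, and A.~Ruciński. \emph{Random Graphs}. Wiley, 2000.
\bibitem{Lit} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.
\bibitem{SZZ} J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii. Functionality of random graphs. arXiv:2412.19771.
\end{thebibliography}
\end{document}
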